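\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ab}{\mathcal{A}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Tempered homogeneous spaces\\ and the Abel transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $H$ be a closed connected subgroup of a connected semisimple Lie group $G$ with finite center. We give a short proof of the theorem of Benoist and Kobayashi that $L^2(G/H)$ is tempered if and only if $\rho_{\g h}\le\rho_{\g g/\g h}$.
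\end{abstract}
{\footnotesize\tableofcontents}

\section{Introduction}

The subject of this article is the criterion of Benoist and Kobayashi for the temperedness of $L^2(G/H)$. They obtained it for reductive $H$ in \cite{BK1}, and then for every closed connected $H$ in \cite{BK2}, by a reduction to the reductive case. Our aim is to replace both steps by one elementary volume comparison.

The introduction answers three questions:
\begin{itemize}
\item What does the criterion say?
\item How has it been proved so far?
\item Which observation makes a shorter proof possible?
\end{itemize}

\subsection{The criterion}

Let $G$ be a connected semisimple Lie group with finite center, $H$ a closed connected subgroup, and $\g g$, $\g h$ their Lie algebras. If $Y$ acts linearly on a real vector space $W$, with complex eigenvalues $\alpha_1,\dots,\alpha_m$, put $\rho_W(Y)=\frac12\sum_i|\operatorname{Re}\alpha_i|$. The main theorem of \cite{BK2} reads
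\begin{equation}\label{eqcrit}
L^2(G/H)\ \text{is tempered}
\quad\Longleftrightarrow\quad
\rho_{\g h}\le\rho_{\g g/\g h}\ \text{ on }\g h .
\end{equation}
The difficulty lies in the implication from right to left.

\subsection{Earlier proofs}

We know of the following approaches to this implication.
\begin{itemize}
\item The original proof \cite{BK2} is an induction on $\dim G$ through parabolic subgroups, with \cite{BK1} as its base case. The induction carries a stronger statement, about representations induced from $L^2$ of a linear $H$-space. It also compares $G/H$ with an auxiliary $G$-space, by means of adapted coordinates on unipotent quotients and the Brunn--Minkowski inequality. This method of domination is developed further in \cite{BK4}.
\item Benoist and Liang \cite{BL}, extending work of Lutsko, Weich and Wolf \cite{LWW} on discrete subgroups, express the decay of the coefficients of $L^2(G/H)$ through the growth of the $H$-volume of the sets $H\cap BgB$, with $B$ compact. They recover the reductive case from this. For non-reductive $H$ they obtain a quantitative form of \eqref{eqcrit}, using ingredients of \cite{BK2}.
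\item Liang \cite{Li} characterizes the temperedness of $\Ind_H^G\pi$ for an arbitrary unitary representation $\pi$ of a semialgebraic subgroup. This much more general theorem contains \eqref{eqcrit}. Its proof goes through Mackey analysis and oscillator representations.
\end{itemize}

The proof below uses no result of these papers. In particular it needs neither the reductive case nor an induction on $G$. Its inputs are the theorem of Cowling, Haagerup and Howe \cite{CHH} and textbook facts on Lie groups, the spherical function $\Xi$ and weak containment.

Several of its ideas are borrowed. The passage to the derived subgroup and the local estimate used for the easy implication come from \cite{BK2}. The idea of controlling matrix coefficients by $H$-volumes of two-sided neighborhoods comes from \cite{BL}; that paper is the closest to ours. The use of $AN$ as a point of comparison goes back to Harish-Chandra \cite{HC} and Herz \cite{He}. What is new, to our knowledge, is Lemma \ref{lemabel} and the volume bound \eqref{eqintrovol} that it yields.

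\subsection{Strategy of proof}

After replacing $H$ by its derived subgroup, we can choose an Iwasawa decomposition $G=KAN$ such that
$$
H=K_H\exp(\g a_H)\,V,\qquad K_H\text{ compact},\quad \g a_H\subset\g a,\quad V\subset N .
$$
The group $V$ contains both the unipotent radical of $H$ and a maximal unipotent subgroup of a Levi factor. We never separate the two, which is why the reductive case needs no treatment of its own.

For a compact set $E\subset G$ and $Y\in\g a_H$, consider the Abel transform of $E$ along $V$,
$$
\Ab_V(E,Y)=e^{\tr_{\g v}(Y)/2}\,\vol_V\{v\in V: e^Yv\in E\}.
$$
We enlarge $V$ to $N$ one dimension at a time. Suppose that the new direction has weight $\alpha$, and thicken $E$ by a unit segment in that direction. Doing so on the right multiplies the transform by at least $e^{\alpha(Y)/2}$. Doing so on the left multiplies it by at least $e^{-\alpha(Y)/2}$. We do both, and gain $e^{|\alpha(Y)|/2}$. On reaching $N$, the total gain is $e^{\rho_{\g n/\g v}(Y)}$.

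The Haar measure of $H$ involves $e^{\tr_{\g v}(Y)}$ where $\Ab_V$ has only $e^{\tr_{\g v}(Y)/2}$. The hypothesis $\rho_{\g h}\le\rho_{\g g/\g h}$ ensures that the gain covers this discrepancy. We obtain a compact set $B\subset G$ such that
\begin{equation}\label{eqintrovol}
\vol_H(H\cap E)\le C\int_{BEB}\Xi(y)\,dy
\qquad\text{for all compact }E\subset G .
\end{equation}
The matrix coefficients of $L^2(G/H)$ are integrals over $H$, so \eqref{eqintrovol} bounds them by multiples of $\Xi$. Temperedness follows.

\subsection{Organization}

Section \ref{secdef} fixes notation, lists the classical facts we use, and states the theorem.

Section \ref{secprel} contains the reduction to the derived subgroup and the easy implication.

Section \ref{secmain} proves \eqref{eqintrovol} and deduces the hard implication.

Section \ref{secex} works out an example and removes the connectedness assumptions.

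\section{Definitions and main result}\label{secdef}

Unless stated otherwise, $G$ is a connected semisimple Lie group with finite center. Lie algebras are denoted by gothic letters. The letter $C$ stands for a positive constant, whose value may change from line to line.

\subsection{Regular representations}

\begin{quotation}
We choose a model of $L^2(G/H)$ that needs no invariant measure.
\end{quotation}

A unitary representation of $G$ is \emph{tempered} if it is weakly contained in $L^2(G)$. For a closed subgroup $H$, we realize $\lambda_{G/H}=\Ind_H^G\mathbf 1$ in the space $L^2(G/H)$ of square-integrable half-densities, written $f(x)|dx|^{1/2}$ in local coordinates. Every diffeomorphism of $G/H$ acts unitarily on this space and preserves nonnegativity.

If $H$ is unimodular, we identify half-densities with functions by means of the invariant measure on $G/H$, normalized by
\begin{equation}\label{equnfold}
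\int_G\varphi(x)\,dx=\int_{G/H}\int_H\varphi(xh)\,dh\,d(xH).
\end{equation}

\subsection{Iwasawa decompositions}

\begin{quotation}
We describe the subgroups for which the main estimate will be proved, together with their Haar measures.
\end{quotation}

Let $G=KAN$ be an Iwasawa decomposition. Temperedness does not depend on this choice, so we may adapt it to $H$ by the following fact. An element $Y\in\g g$ is called \emph{hyperbolic} if $\ad Y$ is diagonalizable over $\R$.

\begin{Fact}\label{factbt}
Let $\g v\subset\g g$ be a subalgebra of $\ad$-nilpotent elements, and $\g b\subset\g g$ an abelian subalgebra of hyperbolic elements with $[\g b,\g v]\subset\g v$. Then the Iwasawa decomposition can be chosen so that $\g b\subset\g a$ and $\g v\subset\g n$.
\end{Fact}

This is the conjugacy of maximal connected split solvable subgroups, and of maximal split tori, in a real algebraic group (\cite[8.2]{BT}, \cite[Thm.~15.14]{Bo}). One applies it to the Zariski closure of $\Ad(\exp\g b\,\exp\g v)$, which is the product of a split torus and a normal unipotent subgroup.

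We write $\tr_W(Y)$ for the trace of $Y$ acting on a space $W$.

\begin{Def}\label{defstd}
A closed subgroup $H$ of $G$ is \emph{standard} if it is unimodular and $H=K_H\exp(\g a_H)V$, where $K_H$ is a compact subgroup of $G$, $\g a_H$ is a subspace of $\g a$, and $V$ is a connected subgroup of $N$ with $[\g a_H,\g v]\subset\g v$.
\end{Def}

We do not require $K_H\subset K$. In the coordinates $h=ke^Yv$, a Haar measure of a standard subgroup is
\begin{equation}\label{eqhaar}
dh=e^{\tr_{\g v}(Y)}\,dk\,dY\,dv .
\end{equation}
Indeed, since $H$ is unimodular, $dh$ is the product of the Haar probability $dk$ of $K_H$ with a right Haar measure of $\exp(\g a_H)V$; see \cite[Thm.~8.32]{Kn2}. The group $G=KAN$ is itself standard, and we normalize its Haar measure by \eqref{eqhaar}.

\subsection{Decay of matrix coefficients}

\begin{quotation}
We recall how the function $\Xi$ detects temperedness.
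\end{quotation}

For $g\in G$, define $\eta(g)\in\g a$ by $g\in Ke^{\eta(g)}N$. The Harish-Chandra function is
$$
\Xi(g)=\int_Ke^{-\tr_{\g n}(\eta(gk))/2}\,dk .
$$
It is positive, continuous and $K$-bi-invariant, and it lies in $L^{2+\varepsilon}(G)$ for every $\varepsilon>0$. Moreover, for some $d\ge0$,
\begin{align}
\int_K\Xi(xky)\,dk&=\Xi(x)\,\Xi(y) &&(x,y\in G),\label{eqfunc}\\
\Xi(e^Y)&\le C\,(1+\|Y\|)^d\,e^{-\rho_{\g g}(Y)/2} &&(Y\in\g a);\label{eqxi}
\end{align}
see \cite[Chap.~VII, \S8]{Kn1}. If $E\subset G$ is compact and $E=KEK$, the definition of $\Xi$ and \eqref{eqhaar} give
\begin{equation}\label{eqabelxi}
\int_E\Xi(y)\,dy=\int_Ee^{-\tr_{\g n}(\eta(y))/2}\,dy
=\int_{\g a}e^{\tr_{\g n}(Y)/2}\vol_N(N\cap e^{-Y}E)\,dY .
\end{equation}

\begin{Fact}[{\cite[Thms.~1 and 2]{CHH}}]\label{factchh}
Let $\pi$ be a unitary representation of $G$.\\
$1)$ If $\pi$ is tempered, then $|\langle\pi(g)v,w\rangle|\le\Xi(g)\|v\|\|w\|$ for all $g\in G$ and all $K$-invariant vectors $v,w$.\\
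$2)$ If, for all $v,w$ in a dense subspace, the function $g\mapsto\langle\pi(g)v,w\rangle$ lies in $L^{2+\varepsilon}(G)$ for every $\varepsilon>0$, then $\pi$ is tempered.
\end{Fact}

\subsection{The temperedness criterion}

\begin{quotation}
Here is the theorem that we reprove.
\end{quotation}

\begin{Thm}[{Benoist--Kobayashi \cite[Thm.~2.9]{BK2}}]\label{thmmain}
Let $G$ be a connected semisimple Lie group with finite center and $H$ a closed connected subgroup. Then $L^2(G/H)$ is tempered if and only if $\rho_{\g h}(Y)\le\rho_{\g g/\g h}(Y)$ for all $Y\in\g h$.
\end{Thm}

The functions $\rho_W$ and $\tr_W$ are additive in short exact sequences, and $|\tr_W|\le2\rho_W$. By additivity, the inequality of the theorem is equivalent to
\begin{equation}\label{eqrho}
2\rho_{\g h}\le\rho_{\g g}\quad\text{on }\g h .
\end{equation}
In this form it visibly passes from $\g h$ to its subalgebras.

\section{Preliminary proofs}\label{secprel}

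\subsection{Passing to the derived subgroup}

\begin{quotation}
We show that the hard implication need only be proved for standard subgroups.
\end{quotation}

\begin{Prop}\label{proder}
Let $H$ be a closed connected subgroup of $G$, and $H'$ the analytic subgroup with Lie algebra $\g h'=[\g h,\g h]$.\\
$1)$ The group $H'$ is closed, and is standard for a suitable Iwasawa decomposition of $G$.\\
$2)$ If $L^2(G/H')$ is tempered, so is $L^2(G/H)$.
\end{Prop}

\begin{proof}
$1)$ Let $\g h=\g s\oplus\g r$ be a Levi decomposition. Then $\g h'=\g s\oplus\g u$, where the ideal $\g u=\g h'\cap\g r$ acts by zero on every composition factor of the $\g h$-module $\g g$ \cite[\S5.3, \S6.8]{Bou}. The trace of the adjoint action on $\g h'$ vanishes on $\g s$ and on $\g u$, so $H'$ is unimodular.

The analytic subgroup $S$ with Lie algebra $\g s$ is a finite cover of the linear group $\Ad(S)$, so its center is finite. It therefore has an Iwasawa decomposition $S=K_S\exp(\g a_S)N_S$ with $K_S$ compact. The elements of $\g a_S$ are hyperbolic in $\g g$. They normalize the subalgebra $\g v=\g n_S\oplus\g u$, whose elements are $\ad$-nilpotent, as one sees on the composition factors of $\g g$. By Fact \ref{factbt} we may assume that $\g a_S\subset\g a$ and $\g v\subset\g n$. Then $H'=K_S\exp(\g a_S)V$ with $V=\exp\g v$. This set is closed, being the product of a compact set and a closed subgroup of $AN$.

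$2)$ The group $H/H'$ is abelian, hence amenable, so the trivial representation of $H$ is weakly contained in $\Ind_{H'}^H\mathbf 1$. Induction preserves weak containment and can be performed in stages \cite[Thms.~F.3.5 and E.2.4]{BHV}. Hence $\lambda_{G/H}$ is weakly contained in $\lambda_{G/H'}$.
\end{proof}

\subsection{The direct implication}

\begin{quotation}
We test temperedness on a small cube, as in \cite[Prop.~3.7]{BK2}. A right translation lets us treat non-algebraic $H$ at the same time.
\end{quotation}

\begin{Prop}\label{prodirect}
Let $H$ be a closed connected subgroup of $G$. If $L^2(G/H)$ is tempered, then $\rho_{\g h}\le\rho_{\g g/\g h}$ on $\g h$.
\end{Prop}

\begin{proof}
Let $Y\in\g h$, and let $X\in\g g$ be the hyperbolic part of its Jordan decomposition. On each generalized eigenspace of $\ad Y$, the operator $\ad X$ is multiplication by the real part of the eigenvalue. So $X$ normalizes $\g h$, and $\rho_W(X)=\rho_W(Y)$ for $W=\g g$, $\g h$, $\g g/\g h$. We may assume that $X\in\g a$.

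For $t\ge0$ the element $a_t=e^{tX}$ normalizes $H$. The diffeomorphism $xH\mapsto xa_t^{-1}H$ thus defines a unitary operator $R_t$ of $L^2(G/H)$ that commutes with $G$. The operator $\lambda_{G/H}(a_t)R_t$ is induced by the map $c_t\colon xH\mapsto a_txa_t^{-1}H$.

Choose eigenvectors $Z_1,\dots,Z_m$ of $\ad X$, with eigenvalues $\alpha_1,\dots,\alpha_m$, that form a basis of a complement of $\g h$. Take them so small that $(x_i)\mapsto\exp(\sum x_iZ_i)H$ is a chart on a neighborhood of the cube $D=[-\frac12,\frac12]^m$. In these coordinates $c_t$ multiplies $x_i$ by $e^{t\alpha_i}$. Fix a $K$-invariant $\psi\in L^2(G/H)$ with $\psi\ge\mathbf 1_D|dx|^{1/2}$; for instance, take a large multiple of a positive continuous $K$-invariant half-density, cut off to $KD$. Then
$$
\langle\lambda_{G/H}(a_t)R_t\psi,\psi\rangle
\ \ge\ \prod_{i=1}^m e^{-t\alpha_i/2}\min(1,e^{t\alpha_i})
\ =\ e^{-t\rho_{\g g/\g h}(Y)} .
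$$
The vector $R_t\psi$ is $K$-invariant and has the same norm as $\psi$. By Fact \ref{factchh} and \eqref{eqxi}, the left-hand side is at most $C(1+t)^de^{-t\rho_{\g g}(Y)/2}$, with $C$ independent of $t$. Letting $t\to\infty$ gives $\rho_{\g g}(Y)\le2\rho_{\g g/\g h}(Y)$, that is, $\rho_{\g h}(Y)\le\rho_{\g g/\g h}(Y)$.
\end{proof}

\section{Using the Iwasawa subgroup}\label{secmain}

This section proves the converse implication. In its first three parts, $H=K_H\exp(\g a_H)V$ is a standard subgroup of $G$.

\subsection{Enlarging the unipotent subgroup}

\begin{quotation}
We compare the Abel transforms along $V$ and along $N$. This is the heart of the proof.
\end{quotation}

Let $U$ be a connected subgroup of $N$, endowed with a Haar measure. For $Y\in\g a$ normalizing $\g u$ and for $E\subset G$ compact, put
$$
\Ab_U(E,Y)=e^{\tr_{\g u}(Y)/2}\,\vol_U(U\cap e^{-Y}E).
$$

\begin{Lem}\label{lemabel}
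There are a compact set $B_0\subset N$ and a constant $C$ such that, for all compact $E\subset G$ and all $Y\in\g a_H$,
$$
e^{\rho_{\g n/\g v}(Y)}\,\Ab_V(E,Y)\ \le\ C\,\Ab_N(B_0EB_0,Y).
$$
\end{Lem}

\begin{proof}
There is nothing to prove if $V=N$. Otherwise, since $\g n$ is nilpotent, the normalizer of $\g v$ in $\g n$ is strictly larger than $\g v$. It is stable under $\g a_H$, so it contains a vector $Z\notin\g v$ with $[Y,Z]=\alpha(Y)Z$ for all $Y\in\g a_H$, where $\alpha$ is a linear form. Put
$$
V'=\exp(\R Z)\ltimes V,\qquad I=\exp([0,1]Z).
$$
Conjugation by $\exp(sZ)$ is unipotent, so it preserves $dv$. Hence $ds\,dv$ defines the same Haar measure of $V'$ in the coordinates $\exp(sZ)v$ and in the coordinates $v\exp(sZ)$.

Let $D=V\cap e^{-Y}E$. The set $V'\cap e^{-Y}IEI$ contains both
$$
D\,I\qquad\text{and}\qquad(e^{-Y}Ie^Y)\,D=\exp([0,e^{-\alpha(Y)}]Z)\,D .
$$
These two sets have volumes $\vol_V(D)$ and $e^{-\alpha(Y)}\vol_V(D)$. Since $\tr_{\g v'}=\tr_{\g v}+\alpha$, we get
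$$
\Ab_{V'}(IEI,Y)\ \ge\ e^{\alpha(Y)/2}\max(1,e^{-\alpha(Y)})\,\Ab_V(E,Y)
\ =\ e^{|\alpha(Y)|/2}\,\Ab_V(E,Y).
$$
The group $V'$ is again normalized by $\g a_H$, so we can repeat this step until we reach $N$. The successive forms $\alpha_1,\dots,\alpha_r$ are the weights of $\g a_H$ in $\g n/\g v$, so the successive factors multiply to $e^{\rho_{\g n/\g v}(Y)}$. The successive segments $I_1,\dots,I_r$ depend neither on $E$ nor on $Y$, and we take $B_0=I_r\cdots I_1\cup I_1\cdots I_r$. The constant $C$ only accounts for the normalization of the measure on $N$.
\end{proof}

\subsection{Bounding volumes in $H$}

\begin{quotation}
The hypothesis on the functions $\rho$ enters here, and nowhere else.
\end{quotation}

\begin{Prop}\label{provol}
Assume that $2\rho_{\g h}\le\rho_{\g g}$ on $\g a_H$. Then there are a compact set $B=B^{-1}\subset G$ and a constant $C$ such that
\begin{equation}\label{eqvol}
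\vol_H(H\cap E)\le C\int_{BEB}\Xi(y)\,dy
\qquad\text{for all compact }E\subset G .
\end{equation}
\end{Prop}

\begin{proof}
Roots come in opposite pairs, so $\rho_{\g g}=2\rho_{\g n}$ on $\g a$. The assumption therefore says that $\rho_{\g h}\le\rho_{\g n}$ on $\g a_H$. Subtracting $\rho_{\g v}$ gives $\rho_{\g h/\g v}\le\rho_{\g n/\g v}$. Since $H$ is unimodular, $\tr_{\g h}=0$, and so
\begin{equation}\label{eqkey}
\tfrac12\tr_{\g v}=-\tfrac12\tr_{\g h/\g v}\le\rho_{\g h/\g v}\le\rho_{\g n/\g v}
\qquad\text{on }\g a_H .
\end{equation}
Put $E_1=B_0K_HEB_0$. Using \eqref{eqhaar}, then \eqref{eqkey} and Lemma \ref{lemabel}, we find
$$
\vol_H(H\cap E)
\le\int_{\g a_H}e^{\tr_{\g v}(Y)/2}\,\Ab_V(K_HE,Y)\,dY
\le C\int_{\g a_H}\Ab_N(E_1,Y)\,dY .
$$

It remains to enlarge $\g a_H$ to $\g a$. Let $\g c_1$ be a closed unit ball in a complement of $\g a_H$ in $\g a$. Choose a compact set $B=B^{-1}=KBK$ containing $\exp(\g c_1)B_0K_H$, and hence also $B_0$. For $X\in\g c_1$ we have $e^XE_1\subset BEB$, so
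$$
\Ab_N(E_1,Y)=e^{-\tr_{\g n}(X)/2}\,\Ab_N(e^XE_1,X+Y)\le C\,\Ab_N(BEB,X+Y).
$$
Averaging over $X\in\g c_1$ and integrating over $Y\in\g a_H$ gives
$$
\vol_H(H\cap E)\le C\int_{\g a}\Ab_N(BEB,Y)\,dY .
$$
By \eqref{eqabelxi}, the last integral equals $\int_{BEB}\Xi(y)\,dy$.
\end{proof}

\subsection{From volumes to matrix coefficients}

\begin{quotation}
We write a matrix coefficient as an integral over $H$, and apply the volume bound to the level sets of the integrand.
\end{quotation}

\begin{Prop}\label{procoef}
Assume that \eqref{eqvol} holds. Then for all $f_1,f_2\in C_c(G/H)$ there is a constant $C$ such that
$$
|\langle\lambda_{G/H}(g)f_1,f_2\rangle|\le C\,\Xi(g)\qquad\text{for all }g\in G .
$$
\end{Prop}

\begin{proof}
For a compact set $\Omega=K\Omega\subset G$, the function $f(xH)=\int_H\mathbf 1_\Omega(xh)\,dh$ is bounded and compactly supported. If $\Omega$ is large enough, $|f_1|$ and $|f_2|$ are bounded by a multiple of $f$. So it suffices to bound $\langle\lambda_{G/H}(g)f,f\rangle$.

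Put $\Omega'=\Omega B$. For fixed $g$, define two continuous compactly supported functions on $G$ by
$$
F(y)=\vol_G(\Omega y\cap g\Omega),\qquad F'(y)=\vol_G(\Omega'y\cap g\Omega').
$$
By \eqref{equnfold} and Fubini's theorem,
$$
\langle\lambda_{G/H}(g)f,f\rangle
=\int_\Omega\int_H\mathbf 1_\Omega(g^{-1}xh)\,dh\,dx=\int_HF(h)\,dh .
$$
For $b,b'\in B$, the set $(\Omega y\cap g\Omega)b'$ is contained in $\Omega'byb'\cap g\Omega'$, so $F(y)\le F'(byb')$. Thus $B\{F\ge t\}B\subset\{F'\ge t\}$ for every $t>0$. We apply \eqref{eqvol} to the compact sets $\{F\ge t\}$ and integrate over $t>0$. This gives, with $C$ independent of $g$,
$$
\int_HF(h)\,dh\ \le\ C\int_GF'(y)\,\Xi(y)\,dy
\ =\ C\int_{\Omega'}\int_{\Omega'}\Xi(x^{-1}gz)\,dx\,dz ,
$$
where the equality is the change of variable $xy=gz$. Since $K\Omega'=\Omega'$, two applications of \eqref{eqfunc} show that the double integral equals
$$
\Xi(g)\int_{\Omega'}\Xi(x^{-1})\,dx\int_{\Omega'}\Xi(z)\,dz .\qedhere
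$$
\end{proof}

\subsection{Proof of the criterion}

\begin{quotation}
We put the pieces together.
\end{quotation}

\begin{proof}[Proof of Theorem \ref{thmmain}]
The direct implication is Proposition \ref{prodirect}. Conversely, assume that $\rho_{\g h}\le\rho_{\g g/\g h}$ on $\g h$. By Proposition \ref{proder}, we may take the derived subgroup $H'$ to be standard, and it inherits the inequality \eqref{eqrho}. By Propositions \ref{provol} and \ref{procoef}, the coefficients of $L^2(G/H')$ between elements of $C_c(G/H')$ are bounded by multiples of $\Xi$. They therefore lie in $L^{2+\varepsilon}(G)$ for every $\varepsilon>0$, and $L^2(G/H')$ is tempered by Fact \ref{factchh}. By Proposition \ref{proder} again, $L^2(G/H)$ is tempered.
\end{proof}

\section{An example and a complement}\label{secex}

\subsection{A subgroup of $SL(4,\R)$}

\begin{quotation}
This example shows why the thickening is done on both sides.
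\end{quotation}

Let $G=SL(4,\R)$, with $N$ upper triangular, and let $E_{ij}$ be the elementary matrices. Let $H=SL(2,\R)\ltimes\R^2$ be generated by the upper left block $SL(2,\R)$ and by $\exp(\R E_{14}+\R E_{24})$. Then $\g a_H$ consists of the matrices $Y=\operatorname{diag}(t,-t,0,0)$, and $\g v$ is spanned by $E_{12}$, $E_{14}$, $E_{24}$. One has $2\rho_{\g h}(Y)=\rho_{\g g}(Y)=6|t|$, so $L^2(G/H)$ is tempered.

For $t>0$, the factor to be gained is $e^{\tr_{\g v}(Y)/2}=e^t$. In Lemma \ref{lemabel} we can adjoin $E_{13}$, $E_{23}$, $E_{34}$ in this order, with weights $t$, $-t$, $0$. Thickening along $E_{13}$ on the right gains $e^{t/2}$, and thickening along $E_{23}$ on the left gains the other $e^{t/2}$. Had we used the same side twice, the two factors would have cancelled.

\subsection{Disconnected groups}

\begin{quotation}
For completeness we include the extension observed in \cite[Cor.~3.3]{BK2}.
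\end{quotation}

\begin{Cor}
Theorem \ref{thmmain} remains true when $G$ and $H$ have finitely many connected components, provided that the identity component $G_e$ has finite center.
\end{Cor}

\begin{proof}
Suppose first that $G$ is connected. Pulling back half-densities by the finite covering $G/H_e\to G/H$ embeds $\lambda_{G/H}$ in $\lambda_{G/H_e}$. So the former is tempered if the latter is. Conversely, every continuous compactly supported half-density on $G/H_e$ is bounded in absolute value by the pull-back of a $K$-invariant element of $L^2(G/H)$. If $\lambda_{G/H}$ is tempered, the two parts of Fact \ref{factchh} then show that $\lambda_{G/H_e}$ is tempered.

In general, a unitary representation $\pi$ of $G$ is tempered if and only if $\pi|_{G_e}$ is, because $\pi$ is contained in $\Ind_{G_e}^G(\pi|_{G_e})$. The space $G/H$ is a finite union of open orbits $G_e/(G_e\cap gHg^{-1})$, and \eqref{eqrho} holds for $\Ad(g)\g h$ if and only if it holds for $\g h$. The first case applies to each orbit.
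\end{proof}

\end{document}
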